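\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\overline{q}}
\newcommand{\ks}{k_\star}
\newcommand{\cs}{c_\star}
\newcommand{\us}{u_\star}
\newcommand{\ps}{p_\star}
\newcommand{\zs}{z_\star}
\newcommand{\Hs}{H_\star}
\newcommand{\Ws}{W_\star}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\hul}[1]{\|#1\|_{H^m_{\mathrm{ul}}}}
\newcommand{\yn}[1]{\|#1\|_{\mathcal{Y}^a_0}}

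\title{\bf A short nonlinear validation of\\ Whitham's equations for roll-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf MR Subject Classification}: 35Q35, 35B10, 35A10, 35B27.

\begin{abstract}
We give a short proof of the theorem of Noble and Rodrigues that small analytic solutions of Whitham's system describe viscous shallow flows for times of order $1/\eps$, where $1/\eps$ is the length scale of the modulation. One contraction in a Banach algebra of formal series produces a modulated roll-wave with exponentially small residual, and a rough heat-kernel estimate turns it into an exact solution. No Bloch analysis is needed, the two Bloch-spectral assumptions of the original proof are removed, and the error improves from any power of $\eps$ to $e^{-\gamma/\eps}$. One bound of the original statement, on the phase shift, is false in an intermediate range of amplitudes. We prove it outside that range and correct it inside.
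\end{abstract}

\section{Introduction}

The aim of this paper is to justify, by elementary means, the averaged description of slowly modulated roll-waves. The height $h>0$ and the discharge $q$ of a shallow flow on an incline obey the Saint-Venant system
\begin{equation}\label{sv}
\partial_t h+\partial_x q=0,\qquad
\partial_t q+\partial_x G(h,q)=S(h,q)+\delta\partial_x^2q,
\end{equation}
where $\delta,F>0$ are fixed and
$$
G(h,q)=\frac{q^2}{h}+\frac{h^2}{2F^2},\qquad S(h,q)=h-\frac{q^2}{h^2}.
$$
Roll-waves are its periodic travelling waves. They form a two-parameter family, and Whitham's theory \cite{Whitham,Serre} predicts that slow variations of the parameters follow a first-order system of conservation laws.

Noble and Rodrigues turned this prediction into a theorem \cite[Theorem~1]{NR}, by adapting the method developed for reaction-diffusion systems by Doelman, Sandstede, Scheel and Schneider \cite{D3S}. They expand the Bloch eigenvectors that emerge from a Jordan block, separate the critical modes with filters, solve a hierarchy of corrector equations, and control a quasilinear remainder by maximal regularity in analytic spaces of shrinking width. We know of no other proof. Related results deal with equations whose gauge symmetry makes the wave a constant state: see \cite{DS,BKS,BKZ} for Schr\"odinger equations and \cite{HRS} for a Ginzburg--Landau system with a conservation law.

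In \cite{NR} the residual is a power of $\eps$, so the remainder must be kept from growing over a time $1/\eps$, and this calls for fine spectral information. We make the residual of size $e^{-2\gamma/\eps}$ instead. The remainder may then grow like $e^{\Gamma t}$, with any fixed $\Gamma$, until $t=\gamma/(\Gamma\eps)$. Such a residual turns out to be cheap. With a potential for the mass, the two-scale problem is a single polynomial equation. Slow derivatives enter it only through $\eps\partial_Y$, $\eps\partial_T$ and $\partial_T^{-1}\partial_Y$, and for a suitable algebra norm these three operators are \emph{bounded and small} (Lemma~\ref{algebra}). The whole expansion therefore comes from one contraction.

Several of these ideas have a history. Beating Gronwall growth with an exponentially accurate analytic WKB solution is the strategy of G\'erard \cite{Gerard} for the semiclassical nonlinear Schr\"odinger equation; see also Thomann \cite{Thomann}. Our norm is a variant of the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}, used as in the Banach-algebra form of Cauchy's method of majorants \cite{Wagschal}. Modulated potentials go back to Whitham \cite{Whitham}, and the phase serves as a coordinate already in \cite{D3S,NR}. Our contribution is a formulation of the roll-wave problem in which these ideas suffice.

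Theorem~\ref{main} below has fewer hypotheses than \cite[Theorem~1]{NR} and gives all its conclusions, with one necessary correction. For a modulation of amplitude $\eta$, the phase shift at the origin is claimed in \cite{NR} to be $\cO(\eta^2/\eps)$. We prove this when $\eta\le\eps$ or $\eta\ge\sqrt\eps$, hence for any fixed modulation once $\eps$ is small. In between we prove the bound $\cO(1)$, and we show that the claimed bound is false when $\eps\ll\eta\ll\sqrt\eps$.

Section~2 contains the assumptions and Section~3 the two-scale equation. The theorem is stated and proved in Section~4, and Section~5 comments on its scope. The counterexample, which the proof does not use, is in the appendix.

\section{Set-up}

\subsection{Roll-waves}

A travelling wave $(H,Q)(k(x-ct))$ solves \eqref{sv} if and only if $Q=cH-\bq$ for a constant $\bq$ and
\begin{equation}\label{profile}
\cF(H;k,c,\bq):=\delta k^2cH''+kc^2H'-k\big(G(H,cH-\bq)\big)'+S(H,cH-\bq)=0 .
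\end{equation}
Write $u=(k,\bq)$ and fix $\us$ with $\ks>0$. A star denotes evaluation at this wave, and $\langle\,\cdot\,\rangle$ is the mean of a $1$-periodic function. We assume the following.
\begin{itemize}
\item[(H1)] For $u$ near $\us$, equation \eqref{profile} has positive, non-constant, $1$-periodic solutions $H(\,\cdot\,;u)$ with speeds $c(u)$, depending smoothly on $u$.
\item[(H2)] On $1$-periodic functions, the kernel of $\cL_\star=\partial_H\cF_\star$ is $\R\Hs'$, and its range does not contain $\partial_c\cF_\star$.
\item[(H3)] The mean height $M(u)=\langle H(\,\cdot\,;u)\rangle$ satisfies $\partial_{\bq}M_\star\neq0$.
\end{itemize}
The first two belong to the standing framework of \cite[Section~2.2]{NR}, in whose notation $\partial_c\cF_\star=\ks A^\omega_\star$. The third says that Whitham's system is of evolution type. Observe that $\cs\ne0$: otherwise \eqref{profile} gives $\Hs^3=\bq_\star^2$ at both the maximum and the minimum of $\Hs$.

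\subsection{The modulation system}

In the slow variables $(X,T)=(\eps x,\eps t)$, Whitham's system is
\begin{equation}\label{W}
\partial_Tk+\partial_X(kc)=0,\qquad \partial_TM+\partial_X(cM-\bq)=0 .
\end{equation}
As in \cite{NR}, the theorem is stated in the frame $\xi=\ks(x-\cs t)$. With $\Xi=\eps\xi$, the system becomes
\begin{equation}\label{Wmov}
\partial_Tk+\ks\partial_\Xi\big((c-\cs)k\big)=0,\qquad
\partial_TM+\ks\partial_\Xi\big((c-\cs)M-\bq\big)=0 .
\end{equation}

We shall parametrize a wave by its length and its mass,
$$
p=(L,\mu)=\bp(u):=\big(1/k,\;M(u)/k\big).
$$
By (H3), $\bp$ has a smooth local inverse $\bu$. For the wave with parameters $\bu(p)$, put $\Sigma(p)=(c,\bq)$, and let $W(\,\cdot\,;p)$ be the periodic primitive of $LH-\mu$ with mean zero. When the slow phase $Y$ is the space variable, Whitham's system reads
\begin{equation}\label{Wwave}
\partial_Tp=\partial_Y\Sigma(p).
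\end{equation}
Indeed, given a solution of \eqref{Wwave}, define $X$ by $\dd X=L\,\dd Y+c\,\dd T$. Then the forms $k\,\dd X-kc\,\dd T=\dd Y$ and $M\dd X-(cM-\bq)\dd T=\mu\,\dd Y+\bq\,\dd T$ are closed, which is \eqref{W}.

Finally, by the quotient rule, $u$ solves \eqref{Wmov} if and only if $v=\bp(u)$ solves
\begin{equation}\label{Wv}
\partial_Tv+\ks(c-\cs)\,\partial_\Xi v=\frac{\ks}{k}\,\partial_\Xi\Sigma(v).
\end{equation}
So \eqref{Wmov} is strictly hyperbolic at $\us$ exactly when $\dd\Sigma(\ps)$ has distinct real eigenvalues.

\section{Two-scale formulation}

\subsection{Reduction to one equation}

Our unknowns are $p=(L,\mu)$ and $z=(w,\sigma)$, where $\sigma=(c,\bq)$. Here $p$ and $\sigma$ are functions of $(Y,T)$, and $w(\theta,Y,T)$ is $1$-periodic in $\theta$. We do not require $\sigma=\Sigma(p)$, but we impose
\begin{equation}\label{compat}
\partial_Tp=\partial_Y\sigma .
\end{equation}
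Set $D=\partial_\theta+\eps\partial_Y$ and define $\cU(z,p)=(h,q)$ by
\begin{equation}\label{ansatz}
h=\frac{\mu+Dw}{L},\qquad q=ch-\bq-\eps\partial_Tw .
\end{equation}
By \eqref{compat} there is a function $\sx(y,t)$ with $\sx(0,0)=0$ and $(\partial_y\sx,\partial_t\sx)=(L,c)(\eps y,\eps t)$. If $L$ stays close to $1/\ks$, then $\sx(\,\cdot\,,t)$ is a diffeomorphism of $\R$, and we define a flow $U^{\rm a}=(h^{\rm a},q^{\rm a})$ by
\begin{equation}\label{Ua}
U^{\rm a}(\sx(y,t),t)=\cU(z,p)(y,\eps y,\eps t).
\end{equation}
Under this substitution $\partial_x$ becomes $L^{-1}D$ and $\partial_t$ becomes $\eps\partial_T-cL^{-1}D$. Mass is conserved exactly, since \eqref{compat} gives
$$
L(\partial_th^{\rm a}+\partial_xq^{\rm a})=\eps\partial_T(Lh)+D(q-ch)=\eps(\partial_T\mu-\partial_Y\bq)=0 .
$$
The residual in the momentum equation is
$$
\cE=\eps\partial_Tq+L^{-1}\big(DG(h,q)-cDq\big)-S(h,q)-\delta(L^{-1}D)^2q .
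$$
Write $\partial=(\partial_Y,\partial_T)$. For a large enough integer $\nu$, the expression $L^\nu h^2\cE$ is a polynomial, with constant coefficients independent of $\eps$, in the components of $(\eps\partial)^\alpha\partial_\theta^i(z,p)$ with $|\alpha|+i\le3$. We append two normalizations and set
$$
\cP(z,p)=\Big(L^\nu h^2\cE,\ \ \langle w\rangle,\ \ \big\langle \Ws'\,\big(w-\Ws-\dd_p\Ws(p-\ps)\big)\big\rangle\Big).
$$
Split $\cP=\cP_0+\cP_1$, where $\cP_1$ collects the monomials having a factor with $\alpha\neq0$. The first component of $\cP_0$ is $-L^\nu h_0^2\,\cF(h_0;1/L,c,\bq)$, with $h_0=(\mu+\partial_\theta w)/L$.

\subsection{The unmodulated equation}

Fix an integer $s\ge3$. We give $C^s_\per$ the algebra norm $\sum_{i\le s}\sup|f^{(i)}|/i!$, and put
$$
E=C^{s+3}_\per\times\R^2,\qquad E'=C^s_\per\times\R^2,\qquad \zs=(\Ws,\Sigma(\ps)).
$$
Then $\cP_0:E\times\R^2\to E'$ is a polynomial map vanishing at $(\zs,\ps)$.

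\begin{lemma}\label{cell}
The operator $\Lambda=\partial_z\cP_0(\zs,\ps):E\to E'$ is invertible. Near $(\zs,\ps)$ the zeros of $\cP_0$ form the graph of an analytic map $Z$, and
\begin{equation}\label{inverse}
|z-Z(p)|_E\le C|\cP_0(z,p)|_{E'} .
\end{equation}
Moreover $Z(p)=\big(W(\,\cdot+\vartheta(p);p),\Sigma(p)\big)$ for a smooth shift $\vartheta(p)=\cO(|p-\ps|^2)$. In particular $\Sigma$, $\bu$ and $\bp$ are analytic.
\end{lemma}

\begin{proof}
The first component of $\Lambda(\dot w,\dot c,\dot\bq)$ is a nowhere vanishing smooth function times
$$
\cL_\star(\ks\dot w')+\dot c\,\partial_c\cF_\star+\dot\bq\,\partial_{\bq}\cF_\star .
$$
As $\cs\ne0$, we may divide this component by the coefficient of $\dot w'''$. Then $\Lambda$ becomes a compact perturbation of the isomorphism $(\dot w,\dot\sigma)\mapsto(\dot w'''+\dot w,\dot\sigma)$, so it suffices to prove injectivity.

Let $\Lambda\dot z=0$. Subtracting $\dot\bq$ times the $\bq$-derivative of \eqref{profile} along the family (H1), we get
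$$
\cL_\star\big(\ks\dot w'-\dot\bq\,\partial_{\bq}\Hs\big)+\big(\dot c-\dot\bq\,\partial_{\bq}\cs\big)\partial_c\cF_\star=0 .
$$
By (H2), $\dot c=\dot\bq\,\partial_{\bq}\cs$ and $\ks\dot w'-\dot\bq\,\partial_{\bq}\Hs\in\R\Hs'$. Taking means and using (H3) gives $\dot\bq=0$. Hence $\dot c=0$ and $\dot w'\in\R\Ws''$. The first normalization now gives $\dot w\in\R\Ws'$, and the second gives $\dot w=0$.

The analytic inverse function theorem, applied to $(z,p)\mapsto(\cP_0(z,p),p)$, yields $Z$ and \eqref{inverse}. At $z=(W(\,\cdot+\vartheta;p),\Sigma(p))$ the first two components of $\cP_0$ vanish for every $\vartheta$. The third is a smooth function of $(\vartheta,p)$. At $(0,\ps)$ it vanishes together with its $p$-derivative, while its $\vartheta$-derivative is $\langle(\Ws')^2\rangle>0$. The implicit function theorem provides $\vartheta(p)$.
\end{proof}

From now on $\cV$ is a small closed ball around $(\zs,\ps)$ on which Lemma~\ref{cell} applies, $\frac12\le\ks L\le2$, and $h_0\ge\frac34\min\Hs$. When strict hyperbolicity is assumed, we also require $\dd\Sigma(p)$ to have distinct real eigenvalues on $\cV$.

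\section{Nonlinear validation}

\subsection{Spaces}

Let $a>0$. The statement uses two norms from \cite{NR},
$$
\yn{f}=\int_\R|\hat f(l)|\,e^{a|l|}\,\dd l,\qquad
\hul{f}=\sup_{y\in\R}\|f\|_{H^m(y,y+1)} .
$$
A function in $\mathcal Y^a_0$ extends holomorphically to the strip $|\mathrm{Im}\,Y|<a$, where it is bounded by $\yn f$. We write $\|\cdot\|_{C^s}$ for the sum of the suprema on $\R$ of the derivatives of order at most $s$. For $3\le m\le s$ we have $\|f\|_{C^1}\le C\hul f\le C'\|f\|_{C^s}$.

The proof uses one more space. For $0<\kappa<1$ put
$$
b=a/2,\qquad \tau=\kappa b,\qquad \rho=\kappa\tau .
$$
Given a Banach space $B$, let $\cA(B)$ be the space of \emph{formal} series in $(\eps,T)$, with smooth coefficients $f_{n,j}:\R\to B$, such that
$$
f=\sum_{n,j\ge0}\eps^n\frac{T^j}{j!}f_{n,j}(Y),\qquad
\|f\|:=\sum_{n,j,l\ge0}\frac{\rho^n\tau^jb^l}{(n+j+l)!}\,\sup_\R|\partial_Y^lf_{n,j}|<\infty .
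$$
This is a Banach space. Bounded linear maps between spaces $B$ act coefficientwise, with the same bound. If $f=f(Y)$ is bounded and holomorphic in the strip $|\mathrm{Im}\,Y|<a$, Cauchy's inequalities show that $\|f\|$ is at most twice its supremum there. We set $Jf=\int_0^T\partial_Yf\,\dd T'$.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[\rm(i)] If $B$ is a Banach algebra, then $\|fg\|\le\|f\|\,\|g\|$.
\item[\rm(ii)] The operators $\eps\partial_Y$, $\eps\partial_T$ and $J$ have norm at most $\kappa$ on $\cA(B)$.
\item[\rm(iii)] Suppose $f$ contains only the powers $\eps^n$ with $n_0\le n\le n_1$, and give $\eps$ a positive value with $3n_1\eps\le\rho$. Then the series and all its derivatives converge absolutely and uniformly on $\R\times[0,\tau/3]$, and
$$
|\partial_T^i\partial_Y^lf|\le\frac{3^{i+l}(i+l)!}{\tau^ib^l}\;n_0!\Big(\frac{3\eps}{\rho}\Big)^{n_0}\|f\| .
$$
\end{itemize}
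\end{lemma}

\begin{proof}
Part (i) follows from Leibniz' rule and the inequality
$$
\binom{j}{j'}\binom{l}{l'}\le\binom{n+j+l}{n'+j'+l'}\qquad(0\le n'\le n).
$$
The operators in (ii) move the term of index $(n,j,l)$ to $(n+1,j,l-1)$, $(n+1,j-1,l)$ and $(n,j+1,l-1)$ respectively, and discard it if an index becomes negative. The sum $n+j+l$ is unchanged, so the weight is multiplied by $\rho/b$, $\rho/\tau$ or $\tau/b$.

For (iii), write $\partial_T^i\partial_Y^lf=\sum_{n,j}\eps^n\frac{T^j}{j!}\partial_Y^lf_{n,j+i}$. We have $(n+j+i+l)!\le3^{n+j+i+l}\,n!\,j!\,(i+l)!$. Hence the ratio of $\eps^nT^j/j!$ to the weight of index $(n,j+i,l)$ is at most
$$
\frac{3^{i+l}(i+l)!}{\tau^ib^l}\;n!\Big(\frac{3\eps}\rho\Big)^n\Big(\frac{3T}\tau\Big)^j .
$$
It remains to note that $n!(3\eps/\rho)^n$ is non-increasing for $n\le n_1$.
\end{proof}

By absolute convergence, the summation in (iii) respects products and derivatives.

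\subsection{Main statement}

For a phase $\varphi(y,t)$, let $Y^\varphi(\,\cdot\,,t)$ denote the inverse of $y\mapsto y-\varphi(y,t)$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and that \eqref{Wmov} is strictly hyperbolic at $\us$. Given $a>0$ and $m\ge3$, there are positive constants $\eps_1,\eta_1,C_1,T_1,\gamma$ with the following property. Let $0<T_0\le T_1$, let $u=(k,\bq)$ be a $C^1$ solution of \eqref{Wmov} on $\R\times[0,T_0]$ with
$$
\sup_{T\in[0,T_0]}\yn{u(\cdot,T)-\us}\le\eta_1,
$$
and put $\eta=\sup_{T\in[0,T_0]}\hul{u(\cdot,T)-\us}$. Then for each $0<\eps<\eps_1$ there are functions $u_\eps=(k_\eps,\bq_\eps)$, $r_\eps$, $\varphi_{0,\eps}$ and a classical solution $U=(h,q)$ of \eqref{sv} such that, for $0\le t\le T_0/\eps$,
\begin{gather}
\hul{u_\eps(\cdot,t)-u(\eps\,\cdot,\eps t)}\le C_1(\eps+\eta^2),\label{T1}\\
\hul{r_\eps(\cdot,t)}\le C_1\eta^2,\label{T2}\\
|\varphi_{0,\eps}(t)|\le2,\qquad\text{with }\ \varphi_{0,\eps}=0\ \text{ if }\ \eta\le\eps,\label{T3}\\
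\sup_{x\in\R}\big|U(x,t)-U_{\rm app}\big(Y^{\varphi_\eps}(\xi,t),t\big)\big|\le C_1e^{-\gamma/\eps}.\label{T4}
\end{gather}
Here $\xi=\ks(x-\cs t)$ and
\begin{gather*}
U_{\rm app}(y,t)=(H,Q)(y;u_\eps(y,t))+r_\eps(y,t),\\
\varphi_\eps(y,t)=\varphi_{0,\eps}(t)+\int_0^y\Big(\frac{k_\eps(y',t)}{\ks}-1\Big)\dd y' .
\end{gather*}
\end{theorem}

Estimates \eqref{T1} and \eqref{T2} are those of \cite{NR}, and \eqref{T4} implies the bound by an arbitrary power of $\eps$ given there. From \eqref{T3} we get $|\varphi_{0,\eps}|\le2\eta^2/\eps$, the remaining bound of \cite{NR}, unless $\eps<\eta<\sqrt\eps$. Proposition~\ref{false} shows that this exception cannot be avoided.

In what follows, constants may depend on the family of waves, on $a$ and on $s$. They never depend on $\eps$, $T_0$ or the modulation. Hyperbolicity is used only in Subsection~\ref{end}.

\subsection{Approximate solutions}

\begin{proposition}\label{approx}
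Assume {\rm(H1)--(H3)}. There are $\kappa,\gamma,\eps_1>0$ with the following property. Let $p^{\rm in}:\R\to\R^2$ extend holomorphically to $|\mathrm{Im}\,Y|<a$, with $|p^{\rm in}-\ps|\le\kappa/2$ there. Then, on $\R\times[0,\tau/3]$, there are a solution $p_0$ of \eqref{Wwave} with initial value $p^{\rm in}$ and, for $0<\eps<\eps_1$, a smooth pair $(z_\eps,p_\eps)$ satisfying \eqref{compat}, such that for all $\alpha$
\begin{gather}
|\partial^\alpha p_0|\le C_\alpha,\qquad
\big|\partial^\alpha\big(z_\eps-Z(p_0),\,p_\eps-p_0\big)\big|_{E\times\R^2}\le C_\alpha\eps,\label{lead}\\
|\partial^\alpha\cP(z_\eps,p_\eps)|_{E'}\le C_\alpha e^{-2\gamma/\eps}.\label{res}
\end{gather}
Both $(Z(p_0),p_0)$ and $(z_\eps,p_\eps)$ take values in $\cV$.
\end{proposition}

\begin{proof}
We first solve $\cP=0$ in formal series. Let $0<\beta\le\frac12$ and $\kappa=\beta^2$. To $z=(w,\sigma)$ in the ball $\|z-\zs\|\le\beta$ of $\cA(E)$, associate
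$$
p=p^{\rm in}+J\sigma=p^{\rm in}+J(\sigma-\sigma_\star).
$$
Then \eqref{compat} holds, $\|p-\ps\|\le2\beta^2$, and $z\mapsto p$ is $\beta^2$-Lipschitz. Expanding $\cP_0$ at $(\zs,\ps)$ gives
$$
z-\zs-\Lambda^{-1}\cP(z,p)
=-\Lambda^{-1}\Big[\partial_p\cP_0(\zs,\ps)(p-\ps)+\mathcal Q(z-\zs,p-\ps)+\cP_1(z,p)\Big],
$$
where the polynomial $\mathcal Q$ has only terms of degree at least two. Every monomial of $\cP_1$ contains an operator $\eps\partial$, of norm at most $\beta^2$. By Lemma~\ref{algebra}, the right-hand side thus has norm at most $C\beta^2$ and is $C\beta$-Lipschitz in $z$, with $C$ independent of $\beta$. Fix $\beta$ so that $C\beta\le\frac12$ and $\cV$ contains the set $\{|z-\zs|\le\beta,\ |p-\ps|\le\beta\}$. Then $z\mapsto z-\Lambda^{-1}\cP(z,p)$ is a contraction of the ball, and its fixed point satisfies $\cP(z,p)=0$.

Let $(z_0,p_0)$ be the part of $(z,p)$ of order $\eps^0$. By Lemma~\ref{algebra}(iii) it is a $\cV$-valued function with bounded derivatives. It satisfies \eqref{compat} and $\cP_0(z_0,p_0)=0$. So $z_0=Z(p_0)$ by Lemma~\ref{cell}, and $p_0$ solves \eqref{Wwave}.

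For $N\ge1$, let $(z^N,p^N)$ be obtained by deleting the powers $\eps^n$ with $n>N$. This does not increase norms and preserves \eqref{compat}. The series $\cP(z^N,p^N)$ therefore has norm at most $C$. It agrees with $\cP(z,p)=0$ up to order $\eps^N$. Since $\cP$ is polynomial, its degree in $\eps$ is at most $dN$, for a fixed $d\ge4$.

Now give $\eps$ a value below $\eps_1=\rho/(3d)$, take $N=\lfloor\rho/(3d\eps)\rfloor$, and let $(z_\eps,p_\eps)$ be the sum of $(z^N,p^N)$. We apply Lemma~\ref{algebra}(iii) three times. With $n_0=0$ it shows that $(z_\eps,p_\eps)$ is $\cV$-valued. With $n_0=1$ it gives \eqref{lead}. With $n_0=N+1$ it gives \eqref{res}, because
$$
(N+1)!\Big(\frac{3\eps}{\rho}\Big)^{N+1}\le\Big(\frac{N+1}{dN}\Big)^{N+1}\le2^{-N-1}\le e^{-2\gamma/\eps}
$$
for $\gamma=\rho\ln2/(6d)$.
\end{proof}

\subsection{From approximate to exact solutions}

Let $\sx_\eps$ and $U^{\rm a}$ be associated with $(z_\eps,p_\eps)$ as in \eqref{Ua}.

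\begin{proposition}\label{exact}
In the setting of Proposition~\ref{approx}, there is $T_1\in(0,\tau/3]$ such that, after decreasing $\eps_1$, system \eqref{sv} has a classical solution $U$ on $\R\times[0,T_1/\eps]$ with
$$
\sup_{0\le t\le T_1/\eps}\|(U-U^{\rm a})(\cdot,t)\|_{C^s}\le Ce^{-\gamma/\eps}.
$$
\end{proposition}

\begin{proof}
By \eqref{lead}, $U^{\rm a}$ is uniformly bounded in $C^s$, and $h^{\rm a}\ge\frac12\min\Hs$ for small $\eps$. It conserves mass exactly. By \eqref{res}, its momentum residual $R$ satisfies $\|R(\cdot,t)\|_{C^s}\le e_\eps:=Ce^{-2\gamma/\eps}$. The correction $V=U-U^{\rm a}=(\tilde h,\tilde q)$ must solve
\begin{equation}\label{V}
\partial_t\tilde h+\partial_x\tilde q=0,\qquad \partial_t\tilde q-\delta\partial_x^2\tilde q=f-\partial_xg,
\end{equation}
where $f=S(U^{\rm a}+V)-S(U^{\rm a})-R$ and $g=G(U^{\rm a}+V)-G(U^{\rm a})$. With $K_t=e^{\delta t\partial_x^2}$, consider the fixed-point problem
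\begin{align*}
\tilde q(t)&=\int_0^t\Big[K_{t-t'}f(t')-\partial_xK_{t-t'}\,g(t')\Big]\dd t',\\
\tilde h(t)&=\int_0^t\Big[\frac{K_{t-t'}-1}{\delta}\,g(t')-\int_0^{t-t'}\partial_xK_{t''}f(t')\,\dd t''\Big]\dd t' .
\end{align*}
We work with functions whose $x$-derivatives of order at most $s$ are continuous and bounded on $\R\times[0,T_1/\eps]$. As $s\ge3$, the two formulas may be differentiated in $t$, so a fixed point is a classical solution of \eqref{V}. The second formula loses no derivative; this is the cancellation behind the effective viscous flux of compressible fluids \cite{Hoff}.

On $C^s$ we have $\|K_t\|\le1$ and $\|\partial_xK_t\|\le Ct^{-1/2}$. Each of the four operators acting on $f(t')$ or $g(t')$ thus has norm at most $C((t-t')^{-1/2}+(t-t')^{1/2})$. Use the norm $\sup_te^{-\Gamma t}\|\cdot\|_{C^s}$, with $\Gamma\ge1$. The linear map $(f,g)\mapsto(\tilde h,\tilde q)$ then has norm at most
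$$
C\int_0^\infty e^{-\Gamma t}\big(t^{-1/2}+t^{1/2}\big)\dd t\le C'\Gamma^{-1/2}.
$$
At each time, $(f,g)$ is a uniformly Lipschitz function of $V$ on the set $\|V\|_{C^s}\le\frac14\min\Hs$, and it equals $(-R,0)$ at $V=0$. We can therefore fix $\Gamma$, independently of $\eps$ and $T_1$, so that the fixed-point map is a contraction of the ball of radius $e_\eps$, provided that
$$
e_\eps\,e^{\Gamma T_1/\eps}\le\tfrac14\min\Hs .
$$
Take $T_1=\min(\tau/3,\gamma/\Gamma)$. The left-hand side is then at most $Ce^{-\gamma/\eps}$. This gives the proviso for small $\eps$, and also the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}

Take an integer $s\ge m$. By Cauchy's inequalities, the spatial derivatives of $u$ of order at most $s$ are uniformly bounded, and $\eta\le C\eta_1$. We take $\eta_1$ small enough that $\eta\le1$. Sobolev's embedding gives $|u-\us|+|\partial_\Xi u|\le C\eta$.

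If $\eta\le\eps$, the modulation is within the tolerance of \eqref{T1}. The unmodulated wave then satisfies all the conclusions, with $u_\eps=\us$, $r_\eps=0$ and $\varphi_{0,\eps}=0$.

So assume $\eps<\eta$, and let $v=\bp(u)$. Since $\bp$ is analytic, Propositions~\ref{approx} and~\ref{exact} apply to $p^{\rm in}=v(\cdot,0)$ when $\eta_1$ is small. They provide $U$, and it remains to write $U^{\rm a}$ in the required form.

\medskip\noindent\emph{Comparison of $p_0$ with $v$.}
Let $A=\dd\Sigma(p_0)$. Suppose that a bounded $C^1$ function $f$ on $\R\times[0,T_0]$ satisfies $|\partial_Tf-A\partial_Yf|\le C|f|+g_0$, with $g_0$ a constant. Then
\begin{equation}\label{char}
\sup|f|\le C'\big(\sup|f(\cdot,0)|+g_0\big).
\end{equation}
Indeed, the eigenvalues $\lambda_i$ and unit left eigenvectors $\ell_i$ of $A$ have bounded derivatives, so $(\partial_T-\lambda_i\partial_Y)(\ell_if)=\cO(|f|+g_0)$ for $i=1,2$. Integration along characteristics and Gronwall's lemma give \eqref{char}.

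Call the space variable of $v$ also $Y$. By \eqref{Wv}, $\partial_Tv-\dd\Sigma(v)\partial_Yv=\cO(\eta^2)$. Together with \eqref{Wwave}, this gives
\begin{align*}
(\partial_T-A\partial_Y)(p_0-v)&=(A-\dd\Sigma(v))\partial_Yv+\cO(\eta^2)=\cO(|p_0-v|+\eta^2),\\
(\partial_T-A\partial_Y)\,\partial_Yp_0&=(\partial_YA)\,\partial_Yp_0=\cO(|\partial_Yp_0|).
\end{align*}
By \eqref{char}, $p_0-v=\cO(\eta^2)$ and $\partial_Yp_0=\cO(\eta)$. Hence also $\partial_Tp_0=\cO(\eta)$. Now \eqref{lead} and $\eps<\eta$ yield
\begin{gather}
p_\eps-v=\cO(\eps+\eta^2),\qquad (z_\eps,p_\eps)-(\zs,\ps)=\cO(\eta),\label{size}\\
(\eps\partial)^\alpha(z_\eps,p_\eps)=\cO(\eps\eta+\eps^2)=\cO(\eta^2)\qquad\text{for each }\alpha\ne0.\label{slow}
\end{gather}
By \eqref{res} and \eqref{slow}, $\cP_0=\cP-\cP_1$ is $\cO(\eta^2)$ at $(z_\eps,p_\eps)$. So \eqref{inverse} gives
\begin{equation}\label{slave}
z_\eps=Z(p_\eps)+\cO(\eta^2)\quad\text{in }E.
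\end{equation}

\medskip\noindent\emph{The modulated profile.}
Let $\tilde\bu(p)$ be $\bu(p)$ with its first component $1/L$ replaced by the linearization $\ks(2-\ks L)$. Thus $\tilde\bu(p)-\bu(p)=\cO(|p-\ps|^2)$. Define
\begin{gather*}
u_\eps(y,t)=\tilde\bu(p_\eps(\eps y,\eps t)),\qquad
\varphi_\eps(y,t)=y-\ks\big(\sx_\eps(y,t)-\cs t\big),\\
r_\eps(y,t)=\mathcal R(y,\eps y,\eps t),\qquad
\mathcal R=\cU(z_\eps,p_\eps)-(H,Q)(\,\cdot\,;\tilde\bu(p_\eps)).
\end{gather*}
Then $\partial_y\varphi_\eps=1-\ks L_\eps=k_\eps/\ks-1$, as required, and $U_{\rm app}(Y^{\varphi_\eps}(\xi,t),t)=U^{\rm a}(x,t)$. So \eqref{T4} follows from Proposition~\ref{exact}.

By \eqref{size}, $u_\eps-u(\eps\,\cdot,\eps t)$ is uniformly $\cO(\eps+\eta^2)$. The $y$-derivatives of order $1,\dots,s$ of each of its two terms are $\cO(\eps)$. This proves \eqref{T1}.

Inserting \eqref{slow} and \eqref{slave} in \eqref{ansatz}, we find
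$$
\cU(z_\eps,p_\eps)=(H,Q)\big(\cdot+\vartheta(p_\eps);\bu(p_\eps)\big)+\cO(\eta^2)\quad\text{in }C^s_\per .
$$
Since $\vartheta$ and $\tilde\bu-\bu$ vanish to second order at $\ps$, it follows that $\mathcal R=\cO(\eta^2)$ in $C^s_\per$. The same bound holds for $(\eps\partial_Y)^l\mathcal R$, $1\le l\le s$, because every term given by the chain rule contains a factor \eqref{slow}. This proves \eqref{T2}.

\medskip\noindent\emph{The phase at the origin.}
We have $\varphi_\eps(0,0)=0$ and $\partial_t\varphi_\eps=-\ks(c_\eps-\cs)=\cO(\eta)$, so
\begin{equation}\label{drift}
|\varphi_\eps(0,t)|\le C\eta/\eps .
\end{equation}
To reach \eqref{T3} we renumber the waves, counting from the one that is at $\xi=0$ at time $t$. Let $j=\lfloor Y^{\varphi_\eps}(0,t)\rfloor$. The slope of $y-\varphi_\eps(y,t)$ lies in $[\frac12,2]$, so $|j|\le C\eta/\eps$ and $|j-\varphi_\eps(j,t)|\le2$. Replace $u_\eps$, $r_\eps$ and $\varphi_\eps$ by
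$$
u_\eps(y+j,t),\qquad r_\eps(y+j,t),\qquad \varphi_\eps(y+j,t)-j .
$$
The relation between $\partial_y\varphi_\eps$ and $k_\eps$ persists, and so does \eqref{T2}. As $(H,Q)$ is $1$-periodic, $U_{\rm app}(Y^{\varphi_\eps}(\xi,t),t)$ is unchanged, so \eqref{T4} still holds. In the proof of \eqref{T1}, the uniform bound increases by at most $\eps|j|\sup|\partial_\Xi u|\le C\eta^2$, and the bounds on derivatives are unaffected. The new value $\varphi_{0,\eps}(t)=\varphi_\eps(0,t)$ satisfies \eqref{T3}.\qed

\medskip
The renumbering makes the labels jump in time, although the approximate flow itself does not. Neither Theorem~\ref{main} nor \cite[Theorem~1]{NR} asks for time regularity of the labels. If smooth labels are preferred, one omits the last step and has \eqref{drift} in place of \eqref{T3}.

\section{Conclusion}

The only linear information about the roll-wave used in Propositions~\ref{approx} and~\ref{exact} is the invertibility of the ordinary differential operator $\Lambda$. Together with Lemma~\ref{cell}, they give exact solutions with
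$$
U(\sx_\eps(y,t),t)=(H,Q)\big(y+\vartheta(p_0);\bu(p_0)\big)+\cO(\eps),\qquad p_0=p_0(\eps y,\eps t),
$$
uniformly on $\R\times[0,T_1/\eps]$, where $p_0$ solves the full nonlinear Whitham system \eqref{Wwave}. This requires neither hyperbolicity, nor spectral stability, nor decay of the modulation at infinity. The term $\eta^2$ in \eqref{T1} comes from the choice of coordinates in the statement, which reads a solution of \eqref{Wmov} as a function of the phase.

As in \cite{NR}, the modulation must be small and analytic, and $T_1$ is imposed by the proof. The result asserts the existence of modulated solutions. It says nothing about their stability.

\appendix
\section{The phase bound at intermediate amplitudes}

A modulation of size $\eta$ changes the speed of the waves by an amount of order $\eta$, so they cannot stay in place for a time $1/\eps$ when $\eta\gg\eps$. We make this precise when $\dd c(\us)\ne0$, a condition that is assumed in \cite{NR}.

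\begin{proposition}\label{false}
Assume {\rm(H1)--(H3)} and $\dd c(\us)\neq0$. Replace \eqref{T3} by $|\varphi_{0,\eps}|\le C_1\eta^2/\eps$, and the right-hand side of \eqref{T4} by $C_1\eps$. Then, whatever the constants, the conclusion of Theorem~\ref{main} fails for a suitable family of solutions of \eqref{Wmov} as $\eps/\eta\to0$ and $\eta^2/\eps\to0$.
\end{proposition}

\begin{proof}
In the variable $\zeta=(k,M)-(\ks,M_\star)$, system \eqref{Wmov} reads $\partial_T\zeta=\partial_\Xi f(\zeta)$, where $f(0)=0$ and $f$ is analytic by Lemma~\ref{cell}. Following \cite{DR}, we use the norm
$$
\int_\R\ \sup_{0\le T\le a/\lambda}e^{(2a-\lambda T)|l|}\,|\hat\zeta(l,T)|\,\dd l .
$$
It is submultiplicative, and $J=\int_0^T\partial_\Xi$ has norm at most $1/\lambda$, since $|l|\int_0^Te^{-\lambda(T-T')|l|}\dd T'\le1/\lambda$. Choose $\mathbf e\in\R^2$ so that the derivative of $c$ with respect to $\zeta$ at $0$, in the direction $\mathbf e$, is $2$. For a fixed large $\lambda$ and all small $\eta_0>0$, the contraction principle solves
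$$
\zeta=\eta_0e^{-\Xi^2}\mathbf e+Jf(\zeta)
$$
with $\zeta$ of norm $\cO(\eta_0)$. The corresponding solution $u$ has $\yn{u-\us}+|\partial_Tu|=\cO(\eta_0)$, and $\eta$ is comparable to $\eta_0$. For a small $T_0\le T_1$ independent of $\eta_0$, we therefore have
$$
\eta_0\le c(u(0,T))-\cs\le C\eta_0\qquad(0\le T\le T_0).
$$

Suppose that the modified conclusion holds while $\eps/\eta_0\to0$ and $\eta_0^2/\eps\to0$. Then $\varphi_{0,\eps}=o(1)$, $k_\eps-\ks=o(1)$ and $\eps+\eta^2=o(\eta_0)$. Uniformly for $0\le\xi\le1$ and $0\le t\le T_0/\eps$, it follows that $Y^{\varphi_\eps}=\xi+o(1)$ and
$$
(h,q)=(H,Q)\big(Y^{\varphi_\eps};u(0,\eps t)\big)+o(\eta_0).
$$
In particular $h$ is bounded there. Since $Q=cH-\bq$,
$$
q-\cs h=\big(c(u(0,\eps t))-\cs\big)\Hs(\xi)-\bq(0,\eps t)+o(\eta_0).
$$
Pick $\xi_1\in(0,1)$ with $\Hs(\xi_1)\ne\Hs(0)$. In the moving frame, conservation of mass reads $\partial_th+\ks\partial_\xi(q-\cs h)=0$, whence
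$$
\frac{\dd}{\dd t}\int_0^{\xi_1}h\,\dd\xi=-\ks\big(c(u(0,\eps t))-\cs\big)\big(\Hs(\xi_1)-\Hs(0)\big)+o(\eta_0).
$$
The right-hand side has a fixed sign and modulus at least $\eta_0/C$. Over $[0,T_0/\eps]$ the integral thus changes by at least $T_0\eta_0/(C\eps)$, which tends to infinity. This contradicts the boundedness of $h$.
\end{proof}

\end{document}
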